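\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{defn}[equation]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\Ct}{C_{\theta}}
\newcommand{\Mt}{M_{\theta}}

\begin{document}
\title{Polynomials, necklaces, and cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
As a line turns about the origin, its preimage under a generic
polynomial of degree $n$ runs through a sequence of $n$ noncrossing
matchings, called a necklace. Savitt proved that there are
$2(2n)^{n-2}$ necklaces of order $n$ and that each comes from a
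polynomial. We give a short proof of both statements. The first flip
of a necklace cuts it into two smaller necklaces. This yields the
recurrence for labelled trees, and it also tells us how to glue $n$
slit planes into the required polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Fix a monic complex polynomial $f$ of degree $n$ whose roots are
distinct. Pulling back the lines through the origin gives the curves
$$\Ct(f)=f^{-1}(e^{i\theta}\R),\qquad 0\le\theta<\pi,$$
which Martin, Savitt, and Singer \cite{MSS} studied in connection with
Gauss's first proof of the fundamental theorem of algebra. Such a curve
is singular exactly when it passes through a root of $f'$. Otherwise it
consists of $n$ disjoint arcs, which go to infinity in the $2n$
directions $(\pi k+\theta)/n$, for $k\in\Z/2n\Z$. Pairing $k$ with $k'$
when they are the two ends of one arc, we obtain a partition $\Mt(f)$
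of $\Z/2n\Z$ into pairs.

\begin{defn}
Let $X$ be a cyclically ordered set of size $2n$. A \textit{matching}
on $X$ is a partition of $X$ into pairs. It is \textit{noncrossing} if
no two of its pairs alternate in the cyclic order. A \textit{flip}
replaces two pairs by two other pairs on the same four points.
\end{defn}

Permutations of $X$ act on matchings. Let $\rho=\rho_X$ be the
permutation sending each point to its predecessor, so that
$\rho(k)=k-1$ on $\Z/2n\Z$. The rotated matching $\rho M$ is denoted
$M(-1)$ in \cite{Savitt}.

\begin{defn}
A \textit{necklace} on $X$ is a sequence $(M_1,\ldots,M_n)$ of
noncrossing matchings on $X$, each obtained from the one before by a
flip, with $M_n=\rho M_1$. A \textit{necklace of order $n$} is a
necklace on $\Z/2n\Z$.
\end{defn}

\begin{example}\label{ex:three}
The matchings $\{03,12,45\}$, $\{01,23,45\}$, $\{01,25,34\}$ form a
necklace of order $3$.
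\end{example}

Following \cite{Savitt}, we call $f$ \textit{completely generic} if
$\Ct(f)$ is singular for $n-1$ angles
$\theta_1<\cdots<\theta_{n-1}$, none of them $0$. Put $\theta_0=0$ and
$\theta_n=\pi$. Then $\Mt(f)$ is constant on each interval
$(\theta_{s-1},\theta_s)$, and its $n$ successive values form a
necklace $\NN(f)$; we recall why in Section~\ref{sec:sheets}. Our
purpose is to give a short proof of the two main theorems of
\cite{Savitt}, which settled questions from \cite[Section 4]{MSS}.

\begin{thm}[Savitt]\label{thm:realize}
Every necklace of order $n$ equals $\NN(f)$ for some completely generic
polynomial $f$ of degree $n$.
\end{thm}

\begin{thm}[Savitt]\label{thm:count}
There are exactly $2(2n)^{n-2}$ necklaces of order $n$.
\end{thm}

Savitt first treats a subclass, the strong necklaces. He realizes them
by adding one distant root at a time, using the estimates of
\cite{MSS}, and counts them by inclusion-exclusion. He then proves a
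formula for flip distance in terms of meanders, found independently by
Hall \cite{Hall}, and characterizes the pairs of matchings known as
basketballs. With these tools he injects the set of all necklaces into
the set of maximal chains of $2$-divisible noncrossing partitions. A
comparison with Edelman's count of those chains \cite{Edelman} finally
shows that every necklace is strong.

We replace this route by one observation, proved in
Section~\ref{sec:cut}. The first flip of a necklace divides $X$ into
two arcs, no later flip involves both arcs, and what remains on each
arc is again a necklace. In Section~\ref{sec:proof} this recursion
gives Theorem~\ref{thm:count} at once. It also shows that the pairs in
a necklace can be labelled so that every label returns to its own pair
after the rotation. Such a labelling is a set of instructions for
gluing $n$ slit planes, and in Section~\ref{sec:gluing} we check that
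the result is a polynomial with the given necklace.

The gluing is Riemann's classical construction. For polynomials, see
Thom \cite{Thom} and Looijenga \cite{Looijenga}, and for descriptions
by noncrossing data close to our labellings, see Thurston et al.\
\cite[Section 3]{Thurston} and Dougherty and McCammond \cite{DM}. That
method needs the monodromy as input, and a necklace does not come with
it; the cut is what supplies it. The recursion is modelled on the
familiar one for minimal factorizations of a long cycle into
transpositions, whose relation to trees is due to D\'enes \cite{Denes}.

No result of \cite{MSS} or \cite{Savitt} is assumed. Apart from basic
complex analysis and topology, we use three textbook facts: Cayley's
formula, the Riemann--Hurwitz formula, and the fact that a compact
Riemann surface of genus $0$ is the Riemann sphere.

\section{Sheets and labellings}\label{sec:sheets}

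In this section we define labellings and explain how a polynomial
produces one. The following parity fact will be used throughout.

\begin{lemma}\label{lemma:parity}
Colour the points of $X$ alternately black and white. Then each pair of
a noncrossing matching has one point of each colour.
\end{lemma}

\begin{proof}
The points on one side of the pair are matched among themselves, so
there is an even number of them.
\end{proof}

\begin{defn}\label{def:label}
A \textit{labelling} of a necklace $(M_1,\ldots,M_n)$ on $X$ is a
sequence of maps $L_1,\ldots,L_n$ from $X$ onto a set of $n$ labels
such that
\begin{enumerate}
\item the fibres of $L_s$ are the pairs of $M_s$;
\item $L_{s+1}=L_s\circ t_s$ for some transposition $t_s$ of $X$, for
$1\le s<n$;
\item $L_1=L_n\circ\rho$.
\end{enumerate}
\end{defn}

On $\Z/2n\Z$, condition (3) reads $L_n(k)=L_1(k+1)$. This is the
substantial condition, since (1) and (2) can obviously be met. For
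instance, the words $\mathsf{PQQPRR}$, $\mathsf{QQPPRR}$,
$\mathsf{QQPRRP}$ label the necklace of Example~\ref{ex:three}.

The next proposition serves only to justify the definition of $\NN(f)$
and to motivate Section~\ref{sec:gluing}.

\begin{prop}
If $f$ is completely generic, then $\Mt(f)$ is constant on each
interval $(\theta_{s-1},\theta_s)$, and its values form a necklace that
has a labelling.
\end{prop}

\begin{proof}
Each of the $n-1$ singular curves contains exactly one root of $f'$,
which is simple. Let $v_s\in e^{i\theta_s}\R$ be the corresponding
nonzero critical value. The complement $\Omega$ of the rays
$[1,\infty)v_s$ is star-shaped. Hence $f^{-1}(\Omega)$ consists of $n$
sheets, each mapped bijectively onto $\Omega$, and crossing one of the
rays exchanges exactly two sheets.

Near infinity write $f(z)=\zeta^n$ with $\zeta/z\to1$. Let $L_s(k)$ be
the sheet containing the points with $|\zeta|$ large and
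$\arg\zeta=(\pi k+\theta)/n$, where $\theta_{s-1}<\theta<\theta_s$. For
these $\theta$, the curve $\Ct(f)$ has one arc in each sheet, so the
pairs of $\Mt(f)$ are the fibres of $L_s$. They do not cross, because
the arcs are disjoint. As $\theta$ passes $\theta_s$, the $k$ of one
parity cross the ray through $v_s$, and two of them exchange their
distinct labels. This is a flip, and gives (2). None of the rays is
real, so $L_n(k)=L_1(k+1)$, which gives (3) and the rotation condition.
\end{proof}

\section{Polynomials arising from labellings}\label{sec:gluing}

We now reverse this construction. Recall that a compact connected
Riemann surface with a map of degree $n$ to the sphere has genus $g$
given by $2g-2=-2n+\sum_x(e_x-1)$, where the $e_x$ are the ramification
indices, and that it is biholomorphic to the sphere if $g=0$
\cite[Sections 16 and 17]{Forster}.

\begin{prop}\label{prop:glue}
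Let $\NN=(M_1,\ldots,M_n)$ be a necklace of order $n$ that has a
labelling, and let $0=\theta_0<\theta_1<\cdots<\theta_n=\pi$. Then
$\NN=\NN(f)$ for a completely generic polynomial $f$ with singular
angles $\theta_1,\ldots,\theta_{n-1}$.
\end{prop}

\begin{proof}
Write $t_s=(a_s\ b_s)$. The labels $p_s=L_s(a_s)$ and $q_s=L_s(b_s)$
are distinct, since $M_{s+1}\ne M_s$. By Lemma~\ref{lemma:parity}, each
$L_s$ takes every label once on the even points and once on the odd
points. Moreover $a_s\equiv b_s\pmod 2$, because the partner of $a_s$
in $M_s$ is the partner of $b_s$ in $M_{s+1}$. Put
$v_s=(-1)^{a_s}e^{i\theta_s}$.

Take one copy of $\C$, called a sheet, for each label. For $1\le s<n$,
slit the sheets $p_s$ and $q_s$ along the ray $[1,\infty)v_s$ and glue
them crosswise. These rays are disjoint, so we obtain a Riemann surface
$S$ with a proper holomorphic map $F:S\to\C$ of degree $n$. It has one
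ramification point, of index $2$, over each $v_s$, and no others.

To describe $S$ near infinity, let $E=\{\zeta\in\C:|\zeta|>1\}$. For
$k\in\Z/2n\Z$ and $1\le s\le n$, define $\Phi$ on the sector
$$W_{k,s}=\{\zeta\in E:\ \arg\zeta=(\pi k+\theta)/n,\
\theta_{s-1}<\theta<\theta_s\}$$
by letting $\Phi(\zeta)$ be the point $\zeta^n$ of the sheet $L_s(k)$.
We claim that $\Phi$ extends continuously to $E$. For $s<n$, the ray
between $W_{k,s}$ and $W_{k,s+1}$ is sent by $\zeta\mapsto\zeta^n$ to
the ray in direction $(-1)^ke^{i\theta_s}$. This is a slit of the sheet
$L_s(k)$ exactly when $k\equiv a_s\pmod2$ and $L_s(k)\in\{p_s,q_s\}$,
that is, when $k\in\{a_s,b_s\}$. For these two values of $k$ the label
changes from $p_s$ to $q_s$ or back, as the gluing requires, and for
all other $k$ it is unchanged. The ray between $W_{k,n}$ and
$W_{k+1,1}$ is sent into the real axis, where there is no slit, and
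$L_n(k)=L_1(k+1)$. This proves the claim.

Thus $\Phi:E\to F^{-1}(E)$ satisfies $F(\Phi(\zeta))=\zeta^n$, and is a
map between two unbranched coverings of $E$. The $n$th roots of a
general point of $E$ lie in the sectors $W_{k,s}$ with $s$ fixed and
$k$ of one parity, so they go to $n$ different sheets. Being bijective
on a fibre, $\Phi$ is an isomorphism of coverings, and so is
biholomorphic. Adding the single point $\zeta=\infty$ therefore turns
$S$ into a compact Riemann surface $\overline S$, on which $F$ has just
one pole, of order $n$. This surface is connected, since every sheet
meets $\Phi(E)$. Its genus satisfies
$$2g-2=-2n+(n-1)+(n-1)=-2,$$
so it is a sphere. Choose a coordinate $z$ on $\overline S$ with its
pole at the added point, scaled so that $z/\zeta\to1$ there. Then
$F=f(z)$ for a monic polynomial $f$ of degree $n$.

The critical values of $f$ are the nonzero numbers $v_s$, so $f$ is
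completely generic with the stated singular angles. If
$\theta_{s-1}<\theta<\theta_s$, the line $e^{i\theta}\R$ misses every
slit, and $\Ct(f)$ consists of one copy of this line in each sheet. The
copy in sheet $p$ ends in the two rays $\arg\zeta=(\pi k+\theta)/n$
with $L_s(k)=p$. Since $z/\zeta\to1$, these rays have the same limiting
directions in the $z$-plane. Hence $\Mt(f)=M_s$.
\end{proof}

\section{Cutting a necklace}\label{sec:cut}

The rest of the article is combinatorial. We regard a union of
matchings as a graph on $X$ whose edges are their pairs. Versions of
the next two statements appear in \cite[Section 5]{Savitt}; both have
short direct proofs.

\begin{lemma}\label{lemma:components}
Let $X$ have $2n$ points.
\begin{enumerate}
\item The union of the matchings in a sequence of $k$ flips has at
least $n-k$ connected components.
\item If $M$ is noncrossing, then $M\cup\rho M$ is connected.
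\end{enumerate}
In particular, at least $n-1$ flips are needed to turn a noncrossing
matching $M$ into $\rho M$.
\end{lemma}

\begin{proof}
(1) One matching has $n$ components. The two edges added by a flip join
the same two existing edges, so they reduce the number of components by
at most one.

(2) Suppose that a component $U$ is not all of $X$. Both $U$ and
$U'=\rho^{-1}U$ are unions of pairs of $M$, and hence so are
$U\setminus U'$ and $U'\setminus U$. These two sets consist of the
points at which we enter $U$, and enter its complement, as we go around
$X$. They are therefore nonempty and alternate. The restriction of $M$
to their union contradicts Lemma~\ref{lemma:parity}.
\end{proof}

\begin{defn}
A \textit{cut} of $X$ is an unordered partition of $X$ into two
nonempty arcs $A,B$ of even size. Its \textit{transposition} $t$
exchanges the first point of $A$ with the first point of $B$.
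\end{defn}

Give $A$ and $B$ the induced cyclic orders. The permutation $\rho t$
sends the first point of each arc to the last point of the same arc,
and agrees with $\rho$ elsewhere. Thus
\begin{equation}\label{eq:split}
\rho t|_A=\rho_A\qquad\text{and}\qquad\rho t|_B=\rho_B.
\end{equation}

Let $A$ have $2m$ points, and take a necklace on $A$ and a necklace on
$B$. Starting from the union of their first matchings, perform all of
their $(m-1)+(n-m-1)=n-2$ flips, keeping the order within each
necklace. We call the resulting sequence $(M_2,\ldots,M_n)$ of
matchings on $X$ a \textit{shuffle} of the two necklaces. Two given
necklaces have $\binom{n-2}{m-1}$ shuffles.

\begin{prop}\label{prop:cut}
Let $n\ge2$. The necklaces on $X$ are exactly the sequences
$$(tM_2,M_2,\ldots,M_n),$$
where $t$ is the transposition of a cut $\{A,B\}$ and
$(M_2,\ldots,M_n)$ is a shuffle of a necklace on $A$ and a necklace on
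$B$. The cut and the two smaller necklaces are uniquely determined.
\end{prop}

\begin{proof}
Take such a sequence and put $M_1=tM_2$. The matchings $M_2,\ldots,M_n$
are noncrossing because $A$ and $B$ are arcs. By \eqref{eq:split} we
have $M_n=\rho tM_2=\rho M_1$, so $M_1$ is noncrossing too. Since $t$
exchanges points in different pairs of $M_2$, the first step is a flip.
The sequence is therefore a necklace. By
Lemma~\ref{lemma:components}(2), the arcs $A$ and $B$ are the
components of $M_2\cup M_n$. So the cut is determined, and the smaller
necklaces are recovered by restriction.

Conversely, let $(M_1,\ldots,M_n)$ be a necklace. Four points carry
only two noncrossing matchings, so we can name the points of the first
flip $a,a',b,b'$, in cyclic order, with
$$\{a',b\},\{b',a\}\in M_1\qquad\text{and}\qquad
\{a,a'\},\{b,b'\}\in M_2.$$
Every other pair of $M_2$ also belongs to $M_1$. It crosses none of the
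four displayed pairs, and hence lies in one of the four gaps between
$a,a',b,b'$. Let $A$ be the arc from $a$ up to but not including $b$,
and let $B$ be its complement. Then every pair of $M_2$ lies in $A$ or
in $B$. So $\{A,B\}$ is a cut, its transposition is $t=(a\ b)$, and
$M_1=tM_2$.

Now $M_n=\rho M_1=\rho tM_2$, so \eqref{eq:split} gives
$$M_n|_A=\rho_A(M_2|_A)\qquad\text{and}\qquad M_n|_B=\rho_B(M_2|_B).$$
By Lemma~\ref{lemma:components}(2), each of $A$ and $B$ is connected in
the graph $M_2\cup\cdots\cup M_n$. But this graph comes from only $n-2$
flips, so by Lemma~\ref{lemma:components}(1) it has at least two
components. Hence none of its edges joins $A$ to $B$, and each of these
$n-2$ flips takes place within $A$ or within $B$. If $A$ has $2m$
points, the same lemma shows that at least $m-1$ of them occur in $A$
and at least $n-m-1$ in $B$. Both bounds must be equalities. Therefore
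the restrictions to $A$ and to $B$, with repetitions deleted, are
necklaces, and $(M_2,\ldots,M_n)$ is a shuffle of them.
\end{proof}

\begin{remark}
Savitt's chain of partitions \cite[Section 6]{Savitt} records the
components of $M_1\cup M_s$ as $s$ varies. Up to reversing time, our
cut is the two-block member of that chain. What we add is that it can
be read off from a single flip, and that its two sides carry necklaces.
\end{remark}

\section{Labellings and enumeration}\label{sec:proof}

Both theorems now follow from Proposition~\ref{prop:cut} by induction.

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
By Proposition~\ref{prop:glue}, it is enough to show that every
necklace has a labelling. For $n=1$, take $L_1$ constant. For $n\ge2$,
cut the necklace as in Proposition~\ref{prop:cut}, and by induction
label the necklaces on $A$ and $B$, using disjoint sets of labels.
Combining the two labellings at each stage of the shuffle gives maps
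$L_2,\ldots,L_n$ on $X$ that satisfy (1) and (2) of
Definition~\ref{def:label}. By \eqref{eq:split}, condition (3) on $A$
and on $B$ says that $L_2=L_n\circ\rho t$. Put $L_1=L_2\circ t$. Its
fibres are the pairs of $tM_2=M_1$, and we have $L_2=L_1\circ t$ and
$L_1=L_n\circ\rho$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $N_n$ be the number of necklaces of order $n$, so that $N_1=1$. For
$1\le m<n$ there are $2n$ arcs of size $2m$, and each cut consists of
two arcs. Proposition~\ref{prop:cut} therefore gives, for $n\ge2$,
\begin{equation}\label{eq:rec}
N_n=n\sum_{m=1}^{n-1}\binom{n-2}{m-1}N_mN_{n-m}.
\end{equation}
By Cayley's formula \cite{Cayley}, the number of trees on $n$ labelled
vertices is $T_n=n^{n-2}$. Count the trees with one marked, oriented
edge by deleting that edge:
$$2(n-1)T_n=\sum_{m=1}^{n-1}\binom nm\,m(n-m)\,T_mT_{n-m}
=n(n-1)\sum_{m=1}^{n-1}\binom{n-2}{m-1}T_mT_{n-m}.$$
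Multiplying by $2^{n-2}/(n-1)$, we see that the numbers $2^{n-1}T_n$
satisfy \eqref{eq:rec}. They also begin with $1$, so
$N_n=2^{n-1}n^{n-2}=2(2n)^{n-2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cayley}
A.~Cayley, \emph{A theorem on trees}, Quart. J. Pure Appl. Math.
\textbf{23} (1889), 376--378.

\bibitem{Denes}
J.~D\'enes, \emph{The representation of a permutation as the product of
a minimal number of transpositions, and its connection with the theory
of graphs}, Publ. Math. Inst. Hungar. Acad. Sci. \textbf{4} (1959),
63--70.

\bibitem{DM}
M.~Dougherty and J.~McCammond, \emph{Geometric combinatorics of
polynomials II: Polynomials and cell structures}, arXiv:2410.03047.

\bibitem{Edelman}
P.~H. Edelman, \emph{Chain enumeration and non-crossing partitions},
Discrete Math. \textbf{31} (1980), 171--180.

\bibitem{Forster}
O.~Forster, \emph{Lectures on Riemann surfaces}, Graduate Texts in
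Mathematics, vol.~81, Springer, 1981.

\bibitem{Hall}
H.~T. Hall, \emph{Meanders in a Cayley graph}, arXiv:math/0606170.

\bibitem{Looijenga}
E.~Looijenga, \emph{The complement of the bifurcation variety of a
simple singularity}, Invent. Math. \textbf{23} (1974), 105--116.

\bibitem{MSS}
J.~L. Martin, D.~Savitt, and T.~Singer, \emph{Harmonic algebraic curves
and noncrossing partitions}, Discrete Comput. Geom. \textbf{37} (2007),
267--286; arXiv:math/0511248.

\bibitem{Savitt}
D.~Savitt, \emph{Polynomials, meanders, and paths in the lattice of
noncrossing partitions}, Trans. Amer. Math. Soc. \textbf{361} (2009),
3083--3107; arXiv:math/0606169.

\bibitem{Thom}
R.~Thom, \emph{L'\'equivalence d'une fonction diff\'erentiable et d'un
polyn\^ome}, Topology \textbf{3} (1965), suppl.~2, 297--307.

\bibitem{Thurston}
W.~P. Thurston, H.~Baik, Y.~Gao, J.~H. Hubbard, Tan Lei, K.~A. Lindsey,
and D.~P. Thurston, \emph{Degree-$d$-invariant laminations},
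arXiv:1906.05324.

\end{thebibliography}

\end{document}
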